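\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{la}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{que}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F_2}
\newcommand{\PP}{\mathbb P}
\newcommand{\ger}[1]{\mathfrak{#1}}
\newcommand{\rr}{\mathfrak{rr}}
\newcommand{\rrf}{\mathfrak{rr}_f}
\newcommand{\rri}{\mathfrak{rr}_i}
\newcommand{\rrfi}{\mathfrak{rr}_{fi}}
\newcommand{\linf}{\mathfrak{lin}_f}
\newcommand{\lini}{\mathfrak{lin}_i}
\newcommand{\cof}[1]{\mathbf{cof}(\mathcal{#1})}
\newcommand{\non}[1]{\mathbf{non}(\mathcal{#1})}
\newcommand{\cov}[1]{\mathbf{cov}(\mathcal{#1})}
\newcommand{\restr}{{\upharpoonright}}
\newcommand{\err}{\operatorname{err}}
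\newcommand{\rest}{\operatorname{rest}}
\newcommand{\eps}{\varepsilon}

\title{The Larger Rearrangement Numbers Are Not Classical}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Do the classical cardinal characteristics of the continuum determine how many permutations it takes to give every conditionally convergent series a new sum, finite or infinite? If oscillation also counts as a success, they do: Rodrigues has identified that number with $\non M$. We show that otherwise they do not. We construct two models of set theory that agree on the continuum, on Cicho\'n's diagram, and on all the other classical characteristics, but in which the rearrangement numbers $\rrfi$, $\rri$, $\rrf$ are all $\aleph_1$ and all $\aleph_2$, respectively. We also prove in ZFC that $\rri\leq\max\{\cof N,\ger r\}$, and we show that $\rrf<\non N$ is consistent. These results answer questions of Blass, Brendle, Brian, Hamkins, Hardy, and Larson, and they decide every comparison between a rearrangement number and a cardinal of Cicho\'n's diagram.
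\end{abstract}

\maketitle

\section{Introduction}

Riemann's theorem lets us change the sum of a conditionally convergent series by permuting its terms, but the permutation depends on the series. Blass, Brendle, Brian, Hamkins, Hardy, and Larson \cite{six} asked how few permutations can serve for all such series. Their analysis leaves four cardinals. The smallest, $\rr$, accepts any disturbance of convergence, including oscillation. The other three demand a new sum, which must be finite for $\rrf$, infinite for $\rri$, and of either kind for $\rrfi$. They proved that
\[
\max\{\ger b,\cov N\}\leq\rr\leq\non M\quad\text{and}\quad\ger d\leq\rrfi,
\]
and that all four cardinals can be smaller than $\ger c$. Rodrigues \cite{rod} recently showed that $\rr=\non M$ and deduced that $\cof M\leq\rrfi$.

The last three questions in \cite{six} ask whether any rearrangement number equals a known characteristic, what further inequalities hold, and whether any known characteristic is an upper bound for $\rrfi$. After Rodrigues's theorem, it is natural to hope for formulas for the three larger numbers too, perhaps maxima of several known characteristics. Our principal result is that no formula in the classical characteristics can be correct.

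\begin{main}
Assume the continuum hypothesis. There are two cardinal-preserving forcing extensions, both satisfying
\[
\cof N=\ger a=\aleph_1\quad\text{and}\quad\ger r=\ger c=\aleph_2,
\]
such that $\rrfi=\rri=\rrf=\aleph_1$ in one of them and $\rrfi=\rri=\rrf=\aleph_2$ in the other.
\end{main}

By the \emph{classical characteristics} we mean the ten cardinals of Cicho\'n's diagram together with $\ger p,\ger t,\ger h,\ger s,\ger g,\ger e,\ger r,\ger u,\ger i$, and $\ger a$. Apart from $\ger a$, each of them is provably $\leq\cof N$ or provably $\geq\ger r$; see \cite{hdbk}. So the two models agree on all of them.

Section~\ref{basic} collects definitions and two finite-dimensional lemmas. In Section~\ref{linear} we show that, once $\cof N$ objects are available, permutations can be replaced by sequences of linear functionals. Section~\ref{upper} uses this to prove $\rri\leq\max\{\cof N,\ger r\}$, which gives an upper bound of the kind requested in \cite{six}. In Section~\ref{steer} we change the sums of all ground model series by $\sigma$-centered forcing. This yields the consistency of $\rrf<\non N$, another problem left open in \cite{six}.

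The Main Theorem occupies Sections~\ref{symp}--\ref{unbounded}. Both models come from one construction, whose parameter is a sequence of finite symplectic spaces. Section~\ref{symp} computes the classical characteristics, which do not depend on the parameter. The rearrangement numbers turn out to be large when the spaces are planes (Section~\ref{bounded}) and small when their dimensions tend to infinity (Section~\ref{unbounded}). The last section lists what we have not been able to decide.

Sections~\ref{basic}--\ref{upper} use no forcing. The later sections assume familiarity with it, and Section~\ref{unbounded} also uses some descriptive set theory from \cite{kechris}.

\subsection*{Sources of the methods}
The use of linear independence modulo absolutely convergent series, together with Steinitz's theorem, to force a new sum comes from \cite{six}. So does the computation of $\non N$ in Section~\ref{steer}. Presenting an iteration by triangular continuous maps is an idea of Kanovei \cite{kan} and of Ciesielski and Pawlikowski \cite{cpa}, who applied it to Sacks forcing. Our fusion argument adapts that of Baumgartner and Laver \cite{bl}, with translations playing the part they play in Silver forcing. The construction of conditions inside comeager sets follows Mycielski \cite{myc}, and the proof that $\ger a=\aleph_1$ is the usual argument for Cohen-indestructibility \cite{hg,kur}. To our knowledge, the symplectic conditions and the independence lemma of Section~\ref{unbounded} are new.

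\section{Definitions, Conventions, and Basic Facts}\label{basic}

\begin{df}
A permutation $\pi$ of $\N$ \emph{changes the sum} of a convergent series $\sum_ka_k$ if $\sum_ka_{\pi(k)}$ has a limit in $[-\infty,+\infty]$ other than $\sum_ka_k$. The cardinal $\rrfi$ is the least size of a set of permutations containing, for each conditionally convergent series, one that changes its sum. Requiring the new sum to be finite gives $\rrf$, and requiring it to be infinite gives $\rri$.
\end{df}

\begin{conv}
We write $n=\{0,\dots,n-1\}$ and identify a series with its sequence of terms $a\in\R^\N$. For finite $K$ and finitely supported $w$, we put $a(K)=\sum_{k\in K}a_k$ and $w\cdot a=\sum_kw(k)a_k$. The absolutely convergent series form the space $\ell^1$, with norm $\Vert\cdot\Vert_1$. ``Almost all'' always means ``comeagerly many.''
\end{conv}

Recall that $\ger r$ is the least size of a family of infinite subsets of $\N$ such that no one set splits them all, and that $\ger d\leq\cof N$. Let $X_m$ be countably infinite sets, and let $H$ be a positive function tending to infinity. A \emph{slalom of width} $H$ is a sequence of sets $S(m)\subseteq X_m$ with $|S(m)|\leq H(m)$. It \emph{captures} $x$ if $x_m\in S(m)$ for all large $m$. By a theorem of Bartoszy\'nski (see \cite[Section~2.3]{bj}), $\cof N$ is the least number of such slaloms that capture all of $\prod_mX_m$.

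We use Steinitz's theorem in the form proved by Grinberg and Sevast'yanov \cite{gs}: in a $D$-dimensional normed space, finitely many vectors of norm $\leq1$ with sum $0$ can be ordered so that all partial sums have norm $\leq D$. The next two lemmas are standard.

\begin{la}\label{round}
Let $K$ be a set of finite size $n>0$, and let $s^1,\dots,s^D\in\R^K$ have all entries in $[-\eta,\eta]$.
\begin{enumerate}
\item For each $\theta\in[0,1]^K$ there is $A\subseteq K$ such that $|s^j(A)-\theta\cdot s^j|\leq D\eta$ for all $j$.
\item There is an enumeration $k_0,\dots,k_{n-1}$ of $K$ such that, for all $j$ and all $l\leq n$,
\[
\Big|\sum_{i<l}s^j_{k_i}-\frac ln\,s^j(K)\Big|\leq2D\eta.
\]
\end{enumerate}
\end{la}

\begin{proof}
For (1), take an extreme point $\theta'$ of the polytope of points in $[0,1]^K$ that have the same product as $\theta$ with each $s^j$. At most $D$ coordinates of $\theta'$ lie strictly between $0$ and $1$, so $A=\{k:\theta'_k=1\}$ works. For (2), apply Steinitz's theorem, in the supremum norm, to the vectors $(s^j_k-s^j(K)/n)_j$ for $k\in K$.
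\end{proof}

\begin{la}\label{solve}
Let $b_1,\dots,b_q\in\R^\N$ be linearly independent modulo $\ell^1$. For every $t\in\R^q$ and $n\in\N$ there is a finitely supported $w:\N\to[-1,1]$, vanishing below $n$, with $w\cdot b_i=t_i$ for all $i$.
\end{la}

\begin{proof}
The attainable vectors $t$ form a convex set. If it were not all of $\R^q$, it would lie in a half-space $\{t:c\cdot t\leq M\}$ with $c\neq0$. Then $\sum_{k\geq n}|\sum_ic_ib_i(k)|\leq M$, contrary to independence.
\end{proof}

\section{Linear Tests, Slaloms}\label{linear}

A partial sum of a rearranged series differs from the corresponding partial sum of the original by a linear functional with coefficients $0,\pm1$. We now allow fractional coefficients, and we drop the requirement that consecutive functionals differ by only one step.

\begin{df}
A \emph{test} is a sequence $w=\langle w_m:m\in\N\rangle$ of finitely supported functions $\N\to\mathbb Q\cap[-1,1]$ such that $w_m$ vanishes below $m$. Let $\linf$ be the least size of a set of tests containing, for each conditionally convergent $a$, a test for which $w_m\cdot a$ has a finite nonzero limit. Define $\lini$ in the same way with an infinite limit.
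\end{df}

A subsequence of a test is a test. Also, $w_m\cdot e\to0$ for every test $w$ and every $e\in\ell^1$.

\begin{thm}\label{lin:thm}
We have
\begin{gather*}
\lini\leq\rrfi\leq\rri\leq\max\{\cof N,\lini\},\\
\lini\leq\linf\leq\rrf\leq\max\{\cof N,\linf\}.
\end{gather*}
\end{thm}

\begin{proof}
Given a permutation $\pi$, choose an increasing sequence of numbers $n_m\geq m$ with $m\subseteq\pi[n_m]$. Let $w_m$ be the characteristic function of $\pi[n_m]$ minus that of $n_m$. If $\pi$ changes the sum of $a$ by $t$, then $w_m\cdot a\to t$. Next, given any test $w$, let $w'_m$ be a sum of $m+1$ disjointly supported terms of $w$ with distinct indices $\geq m$. If $w_m\cdot a$ has a finite nonzero limit, then $w'_m\cdot a$ has an infinite one. These observations give $\lini\leq\linf\leq\rrf$ and $\lini\leq\rrfi$.

For the upper bounds, we associate to each test $w$ a set of at most $\cof N$ permutations with the following property. If $a$ is convergent and $w_m\cdot a\to t\in[-\infty,+\infty]$, then one of them rearranges $a$ to have sum $\sum_ka_k+t/2$.

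For each $g$ in a dominating family of size $\ger d$, partition $\N$ into consecutive intervals $J_m$, and choose a subsequence $\langle v_m\rangle$ of $w$, so that $v_m$ is supported in $J_m$ and $\min J_m\geq g(m)$ for $m>0$. Fix $\cof N$ slaloms of width $m+1$ that capture $\prod_m\mathbb Q^{J_m}$. Let $S$ be one of them, and delete from $S(m)$ all vectors having an entry larger than $2^{1-m}$ in absolute value.

Apply Lemma~\ref{round}(1) to the vectors in $S(m)$, with $\theta=(1+v_m)/2$, to obtain $A_m\subseteq J_m$. Put
\[
K_m=(J_m\setminus A_m)\cup A_{m+1}.
\]
Enumerate $K_m$ by Lemma~\ref{round}(2), applied to the restrictions to $K_m$ of the concatenations $s^\frown s'$ with $s\in S(m)$ and $s'\in S(m+1)$. The error terms in both applications are $O(m^22^{-m})$. Let $\pi$ list $A_0,K_0,K_1,\dots$ in turn. It depends only on $w$, $g$, and $S$.

Now let $a$ and $t$ be given. Choose $g$ so that, for all large $m$, we have $|a(I)|\leq2^{-m}$ for every finite interval $I$ beyond $g(m)$. Choose $S$ so that, for all large $m$, some member of $S(m)$ is within $2^{-m}$ of $a\restr J_m$ in the $\ell^1$ norm. Such a member is not deleted. Hence
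\[
a(A_m)=\tfrac12a(J_m)+\tfrac12v_m\cdot a+o(1)\longrightarrow t/2.
\]
Just before $\pi$ begins to list $K_m$, it has listed $J_0\cup\dots\cup J_{m-1}\cup A_m$. So the partial sums $\sigma_m$ at these moments tend to $\sum_ka_k+t/2$. While $K_m$ is being listed, the partial sums stay within $o(1)$ of the segment from $\sigma_m$ to $\sigma_{m+1}$. They therefore have the same limit.
\end{proof}

\section{An Upper Bound, Reaping}\label{upper}

With slaloms we can make $|w_m\cdot a|$ large. The only missing information is then the sign, and an unsplit set supplies it.

\begin{thm}\label{upper:thm}
$\rrfi\leq\rri\leq\max\{\cof N,\ger r\}$.
\end{thm}

\begin{proof}
By Theorem~\ref{lin:thm}, it is enough to bound $\lini$. Take $g$ from a dominating family of size $\ger d$, with $g(n)>n$ for all $n$, and let $J_m=[g^m(0),g^{m+1}(0))$. Take $S$ from a family of $\cof N$ slaloms of width $m+1$ that capture $\prod_m\mathbb Q^{J_m}$. Delete from $S(m)$ the vectors with $\Vert s\Vert_1\leq(m+1)^3$, and consider
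\[
w_m=\frac1{m+1}\sum_{s\in S(m)}\theta_s\operatorname{sgn}(s),
\]
where the $\theta_s$ are independent and uniformly distributed in $[-1,1]$. Fix $s\in S(m)$ and all the coefficients except $\theta_s$. Then $w_m\cdot s$ is uniformly distributed on an interval of length greater than $2(m+1)^2$. So $|w_m\cdot s|\leq m+1$ has probability less than $1/(m+1)$. We can therefore choose rational $\theta_s$ with $|w_m\cdot s|>m+1$ for all $s\in S(m)$. This defines a test.

Let $a$ be conditionally convergent. Choose $g$ so that $\sum_{n\leq k<g(n)}|a_k|>(n+1)^3+1$ for all large $n$. Choose $S$ so that, for all large $m$, some member of $S(m)$ is within $1$ of $a\restr J_m$ in the $\ell^1$ norm. Then $|w_m\cdot a|>m$ for all large $m$. A fixed family witnessing the value of $\ger r$ has a member not split by $\{m:w_m\cdot a>0\}$, and along that member $w_m\cdot a$ has an infinite limit. We have used at most $\ger d\cdot\cof N\cdot\ger r$ tests.
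\end{proof}

\begin{cor}\label{equal:cor}
If $\rri>\cof N$, then $\rrfi=\rri\leq\min\{\rrf,\ger r\}$.
\end{cor}

\begin{proof}
Theorem~\ref{lin:thm} gives $\rri=\lini\leq\rrfi$, and Theorem~\ref{upper:thm} gives $\rri\leq\ger r$.
\end{proof}

\section{Uniformity of Measure, Steering}\label{steer}

The forcing for finite limits in \cite{six} requires the unused terms to be small in relation to the number of series under control. We avoid that requirement by inserting the unused terms one at a time and correcting the error after each insertion.

\begin{thm}\label{nonN:thm}
It is consistent with ZFC that $\rrf=\rri=\aleph_1<\non N=\ger c$.
\end{thm}

\begin{proof}
Let $\mathcal C$ be the space of convergent series, and let $I\subseteq\mathcal C$ be a basis for $\mathcal C$ modulo $\ell^1$. Fix a linear map $\Lambda:\mathcal C\to\R$ vanishing on $\ell^1$, and fix $\tau\in\{1,\infty\}$.

A \emph{stem} is a finite sequence $s=\langle(k_i,\lambda_i):i<n\rangle$ in which the $k_i$ are distinct natural numbers and the $\lambda_i$ form a nondecreasing sequence of rationals in $[0,\tau)$. With $\lambda_{-1}=0$, put
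\begin{align*}
\err_a(s)&=\sum_{i<n}a_{k_i}-\sum_ka_k-\lambda_{n-1}\Lambda(a),\\
\rest_a(s)&=\max\{|a_k|:k\notin\{k_0,\dots,k_{n-1}\}\}.
\end{align*}
A condition is a pair $(s,h)$, where $h$ is a real-valued function on a finite subset of $I$ and $|\err_a(s)|+\rest_a(s)<h(a)$ throughout its domain. We let $(s',h')$ extend $(s,h)$ if $s'\supseteq s$ and, for each $a$ in the domain of $h$, the value $h'(a)$ is defined and $\leq h(a)$, and
\[
|\err_a(s'')|<h(a)\quad\text{whenever }s\subseteq s''\subseteq s'.
\]
Finitely many conditions with the same stem have a common extension, so the forcing is $\sigma$-centered. Any $a\in I$ can be added to the domain of $h$ by giving it a large value.

Let $F\subseteq I$ be finite and let $\eta>0$. We claim that any stem $s$ can be \emph{steered}: it can be extended, without changing $\lambda$, so that for all $a\in F$ the final error is less than $\eta$ and the intermediate errors are less than $|\err_a(s)|+\eta$, in absolute value. Indeed, Lemma~\ref{solve} gives $w$, supported in an interval $J$ as far out as we like, with $w\cdot a=-2\err_a(s)$ for $a\in F$. Far out, both $a(J)$ and the individual terms are as small as we like. So Lemma~\ref{round}(1), with $\theta=(1+w)/2$, gives $A\subseteq J$ with each $a(A)$ close to $-\err_a(s)$. Append $A$ in the order given by Lemma~\ref{round}(2).

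Given $(s,h)$ and $\eps>0$, let $F$ be the domain of $h$. Choose a positive $\eta<\eps/2$ with $|\err_a(s)|+\rest_a(s)+3\eta<h(a)$ for all $a\in F$, and steer. Then repeat the following step. Append the least unused index, raising $\lambda$ by an amount $\rho$ with $\rho|\Lambda(a)|<\eta$ for all $a\in F$, and steer again. During these steps the errors remain below $\rest_a(s)+3\eta$. After finitely many of them, $\lambda$ exceeds any prescribed number below $\tau$, any prescribed finite set of indices has been used, and $\rest_a<\eps/2$ for $a\in F$. The resulting stem, paired with $\min\{h,\eps\}$, extends $(s,h)$.

A generic filter thus yields a permutation and a sequence $\lambda_n\to\tau$ such that the errors tend to $0$ for all $a\in I$. By linearity, they do so for all $a\in\mathcal C$. If $\Lambda(a)\neq0$, the rearranged sum is therefore $\sum_ka_k+\tau\Lambda(a)$.

The space $\mathcal C/\ell^1$ embeds linearly in $\R^\N$, because the latter has dimension $\ger c$. So there are functionals $\Lambda_n$, for $n\in\N$, whose common kernel is $\ell^1$. The finite-support product of the forcings for all the pairs $(\Lambda_n,\tau)$ is $\sigma$-centered. It adds countably many permutations that give each conditionally convergent series of the ground model both a new finite sum and an infinite sum.

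Start with a model of Martin's Axiom and $\ger c>\aleph_1$, and iterate such products $\omega_1$ times with finite supports. The continuum is unchanged. Each series appears at an intermediate stage, so $\rrf=\rri=\aleph_1$ in the end. The rest is as in \cite{six}. The iteration is $\sigma$-centered, so it adds no random reals. By the chain condition, any set of fewer than $\ger c$ reals is then covered by a ground model family of fewer than $\ger c$ Borel null sets. By Martin's Axiom in the ground model, it is covered by one null set.
\end{proof}

\section{Forcing with Symplectic Embeddings}\label{symp}

\begin{conv}
From now on the ground model satisfies CH, and $\langle d_j:j\in\N\rangle$ is a nondecreasing sequence of positive integers.
\end{conv}

Let $C_j=\F^{d_j}\times\F^{d_j}$. It carries the quadratic form $Q_j(s,s')=\sum_is_is'_i$ and the nondegenerate alternating form
\[
B_j(v,v')=Q_j(v+v')+Q_j(v)+Q_j(v').
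\]
For $i\leq j$, padding with zeros gives a form-preserving linear map $\iota:C_i\to C_j$. Let $G=\prod_jC_j$. We regard $B_i$ also as a form on any product that has $C_i$ as a factor, and we put $B_{-1}=0$. For an affine map $f$ into $C_j$, let $f^*B_j$ be the pullback of $B_j$ along the linear part of $f$. Taking second differences shows that
\begin{equation}\label{nonconst}
\text{if }f^*B_j\neq0,\text{ then }Q_j\circ f\text{ is not constant.}
\end{equation}

\begin{df}
A map $f:G\to G$ is \emph{admissible} if there is a nondecreasing function $k:\N\to\N\cup\{-1\}$, taking every value in $\N$, such that each component $f_j(z)$ is an affine function of $z_0,\dots,z_{k(j)}$ and
\[
f_j^*B_j=B_{k(j)}.
\]
We call $k$ the \emph{index} of $f$.
\end{df}

Admissible maps are injective, because each $B_i$ is nondegenerate on $C_i$. They are closed under composition. The index of $f\circ f'$ is $k'\circ k$, where $k'(-1)=-1$.

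Let $Z=G^{\omega_2}$. For $y\in Z$ we write $y_\alpha\in G$ and $y(\alpha,j)\in C_j$ for its coordinates.

\begin{df}
A \emph{condition} is a continuous map $\Phi:Z\to Z$ with the following properties.
\begin{itemize}
\item For every $\alpha$ and $y$, we have $\Phi(y)_\alpha=f(y_\alpha)$, where $f$ is an admissible map depending only on $\alpha$ and $y\restr\alpha$. We call $f$ the \emph{fiber} of $\Phi$ at $\alpha$ over $y\restr\alpha$.
\item There is a countable set $A\subseteq\omega_2$, a \emph{support} of $\Phi$, such that the fibers at $\alpha\notin A$ are the identity and the fibers at $\alpha\in A$ depend only on $y\restr(A\cap\alpha)$.
\end{itemize}
Conditions are closed under composition, which we write as juxtaposition. In the forcing $\PP$, the extensions of $\Phi$ are the conditions $\Phi\Theta$.
\end{df}

\begin{rmk}
By \eqref{nonconst}, a condition leaves all but finitely many of the values $Q_j$ undecided at each coordinate. This will make $\ger r$ large. On the other hand, we may add to $f_j$ any linear map whose range is isotropic and orthogonal to the range of the linear part of $f_j$, since this does not affect $f_j^*B_j$. Large dimensions provide many such perturbations, and they will make the rearrangement numbers small.
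\end{rmk}

For fixed $\alpha$ and $j$, the $j$th component of the fiber is a locally constant function of $y\restr\alpha$, and hence so is $k(j)$. By compactness, the indices of the fibers at $\alpha$ tend to infinity uniformly in $y$.

Every nonempty open subset of $Z$ includes the range of a condition. To see this, use at finitely many coordinates maps of the form $z\mapsto s^\frown(\iota z_0,\iota z_1,\dots)$. So the conditions that are constant in the coordinate $(\alpha,j)$ form a dense open set. Their constant values define the generic point, which we call $g$.

For finite $F\subseteq\omega_2$ and $n>0$, an \emph{$(F,n)$-cell} is a subset $u$ of $Z$ obtained by prescribing values $u(\alpha,j)$ for the coordinates in $F\times n$. A condition \emph{fixes} $(F,n)$ if it maps each $(F,n)$-cell into itself.

\begin{la}\label{amalg}
Let $\Phi$ be a condition, let $D\subseteq\PP$ be dense and open, and let $F,n$ be as above. There are a condition $\Psi$ fixing $(F,n)$ and, for each $(F,n)$-cell $u$, a member of $D$ that is extended by $\Phi\Psi\Theta$ whenever the range of $\Theta$ lies in $u$.
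\end{la}

\begin{proof}
Once the conclusion holds for one cell, it survives composing $\Psi$ on the right with a condition that fixes $(F,n)$. So it suffices to treat a single cell $u$. Choose $\Delta$ with range in $u$ and with $\Phi\Delta\in D$. Let $\Sigma:Z\to Z$ replace the coordinates in $F\times n$ by $0$.

If $y$ disagrees with $u$ somewhere in $(F\cap\alpha)\times n$, put $\Psi(y)_\alpha=y_\alpha$. Otherwise, let $f$ be the fiber of $\Delta$ at $\alpha$ over $(\Sigma y)\restr\alpha$, and let $k$ be its index. For $\alpha\notin F$, put $\Psi(y)_\alpha=f(y_\alpha)$. For $\alpha\in F$, let $\Psi(y)(\alpha,j)$ be
\[
\begin{cases}
y(\alpha,j)&\text{if }j<n,\\
f_j((\Sigma y)_\alpha)+\iota\big(y(\alpha,n-1)-u(\alpha,n-1)\big)&\text{if }j\geq n>k(j),\\
f_j((\Sigma y)_\alpha)&\text{if }j\geq n\text{ and }k(j)\geq n.
\end{cases}
\]
In the middle case the first summand does not depend on $y_\alpha$. So this fiber is admissible, with index $j$ for $j<n$ and $\max\{k(j),n-1\}$ for $j\geq n$. The case distinctions are clopen, so $\Psi$ is a condition. It fixes $(F,n)$ and agrees with $\Delta\Sigma$ on $u$.

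If the range of $\Theta$ lies in $u$, then $\Sigma\Theta$ differs from $\Theta$ by a constant translation and is thus a condition. Hence $\Phi\Psi\Theta=\Phi\Delta(\Sigma\Theta)$ extends $\Phi\Delta$.
\end{proof}

\begin{df}
Let $\dot x$ name an $\omega$-sequence of ground model objects, and let $x=\langle x_n\rangle$ be a sequence of locally constant functions on $Z$. We say that $\Phi$ \emph{reads $\dot x$ as $x$} if $\Phi\Theta$ forces $\dot x_n=s$ whenever $x_n\Theta$ is constant with value $s$.
\end{df}

In this situation, $x$ depends on only countably many coordinates, and $\Phi\Theta$ reads $\dot x$ as $x\Theta$. Every finite initial segment of every $x(y)$ is forced into $\dot x$ by some extension of $\Phi$. Conversely, $\Phi$ forces that $\dot x$ belongs to the compact set $x[Z]$, interpreted in the extension as the set of branches of the same tree.

\begin{la}\label{read}
Every condition $\Phi$ has an extension that reads $\dot x$ as some $x$ for which $x_n$ takes at most $H(n)=|C_0\times\dots\times C_n|^{n+1}$ values.
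\end{la}

\begin{proof}
We choose increasing sets $F_n$ of size $n+1$ and conditions $\Psi_n$ fixing $(F_n,n+1)$. By bookkeeping, we arrange that $A=\bigcup_nF_n$ includes a support of each $\Psi_n$, and that each triple $(l,\alpha,j)\in\N\times A\times\N$ is considered at some stage $n\geq l$. At stage $n$, two applications of Lemma~\ref{amalg} secure the following for each $(F_n,n+1)$-cell $u$.
\begin{enumerate}
\item All the conditions $\Phi\Psi_0\cdots\Psi_n\Theta$ for which $\Theta$ has range in $u$ force the same value for $\dot x_n$. Let $x_n$ take that value on $u$.
\item For the triple under consideration, the $(\alpha,j)$-coordinate of $\Psi_l\cdots\Psi_n$ is constant on $u$.
\end{enumerate}
For (2), the lemma gives a single value on the ranges of all conditions $\Theta$ inside $u$, and these ranges have dense union in $u$.

The later $\Psi$'s map $u$ into itself. So by (2), for each $l$, every coordinate of $\Psi_l\cdots\Psi_n$ is eventually independent of $n$. Let $\Theta_l$ be the limit. It is continuous and has support $A$, and any finitely many components of one of its fibers agree with those of an admissible map.

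To see that $\Theta_l$ is a condition, it remains to check that its indices at each $\alpha\in A$ are unbounded. Take $n>l$ with $\alpha\in F_n$. Choose $j$ such that all fibers of $\Psi_l\cdots\Psi_{n-1}$ at $\alpha$ have index $\geq n$ at $j$. For $n'\geq n$, the indices of $\Psi_{n'}$ at $\alpha$ send $n$ to $n$, and so they send numbers $\geq n$ to numbers $\geq n$. Thus the indices of $\Theta_l$ at $\alpha$ are $\geq n$ at $j$.

By continuity, $\Theta_0=\Psi_0\cdots\Psi_n\Theta_{n+1}$, and $\Theta_{n+1}$ fixes $(F_n,n+1)$. Since every $\Theta$ has an extension whose range lies in one cell, (1) shows that $\Phi\Theta_0$ reads $\dot x$ as $x$.
\end{proof}

We shall also build conditions from finite pieces. Fix a nonempty countable $A\subseteq\omega_2$ and identify it with its order type $\delta$. Conditions with support $A$ become maps $G^\delta\to G^\delta$. Write $V_m=C_0\times\dots\times C_{m-1}$, with $V_0=\{0\}$.

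\begin{df}
A \emph{scheme} consists of finitely supported functions $m,n:\delta\to\N$ with $m\leq n$, the finite set $U=\prod_{\alpha<\delta}V_{m(\alpha)}$ of \emph{nodes}, and maps
\[
f^{\alpha,u\restr\alpha}:V_{m(\alpha)}\to V_{n(\alpha)}\qquad(\alpha<\delta,\ u\in U).
\]
The components of these maps must satisfy the requirements for admissibility, with a nondecreasing index $n(\alpha)\to m(\alpha)\cup\{-1\}$ that takes every value in $m(\alpha)$. The \emph{box} of a node $u$ is the set of $y\in G^\delta$ such that each $y_\alpha$ begins with $f^{\alpha,u\restr\alpha}(u_\alpha)$.

A \emph{completion} $\kappa$ of the scheme is a choice of affine maps
\[
\kappa^{\alpha,u\restr\alpha}_j:V_{m(\alpha)}\to C_j\qquad(\alpha<\delta,\ u\in U,\ j\geq n(\alpha))
\]
that pull $B_j$ back to $B_{m(\alpha)-1}$. Appending their values at $u_\alpha$ to $f^{\alpha,u\restr\alpha}(u_\alpha)$, for each $\alpha$, gives a point $y_u(\kappa)$ in the box of $u$.
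\end{df}

The completions form a countable product of nonempty finite sets. The map $\kappa\mapsto y_u(\kappa)$ is continuous and open, because the constant terms of the affine maps are unrestricted.

We extend schemes in two ways. To \emph{shrink} a scheme along $\kappa$, we append finitely many of the components supplied by $\kappa$. This keeps the same nodes and puts their boxes inside any prescribed neighborhoods of the points $y_u(\kappa)$. To \emph{split} a scheme at $\alpha$, we add the factor $C_{m(\alpha)}$ to $V_{m(\alpha)}$ and append to each $f^{\alpha,u\restr\alpha}$ the component $v\mapsto\iota(v_{m(\alpha)})$. The old components ignore the new factor. Any sequence of such steps that splits infinitely often at every $\alpha$ determines a condition. At each stage, the union of the boxes includes the range of this condition.

\begin{la}\label{comeager}
Every comeager subset of $G^\delta$ includes the range of a condition.
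\end{la}

\begin{proof}
We may assume the set is an intersection of dense open sets $O_l$. At stage $l$, choose $\kappa$ with all $y_u(\kappa)\in O_l$, shrink the boxes into $O_l$, and split at the coordinate given by bookkeeping.
\end{proof}

We can now compute the classical characteristics.

\begin{thm}\label{classical:thm}
The forcing $\PP$ preserves cardinals and forces $\cof N=\ger a=\aleph_1$ and $\ger r=\ger c=\aleph_2$.
\end{thm}

\begin{proof}
By Lemma~\ref{read}, $\aleph_1$ is preserved and the ground model slaloms of width $H$ capture all reals. So $\cof N=\aleph_1$.

Among any $\aleph_2$ conditions, CH gives $\aleph_2$ whose supports form a $\Delta$-system with a root that is an initial segment of each support. Two of these, $\Phi$ and $\Phi'$, agree on the root. Obtain $\Psi$ from $\Phi'$, and $\Psi'$ from $\Phi$, by replacing the fibers on the root with the identity. Then $\Phi\Psi=\Phi'\Psi'$. So $\PP$ has the $\aleph_2$-chain condition. Every real in the extension is determined by the generic filter and one of the $\aleph_2$ pairs $(\Phi,x)$, so $\ger c\leq\aleph_2$.

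The chain condition has the following consequence.
\begin{itemize}
\item[$(*)$] Given $\aleph_1$ names as in Lemma~\ref{read}, there is $\beta<\omega_2$ such that each of them is read, by densely many conditions, as a function of $y\restr\beta$.
\end{itemize}
Indeed, for each name take a maximal antichain of conditions reading it, and let $\beta$ exceed all the coordinates used by the corresponding functions $x$. Then each $x\Theta$ also depends only on $y\restr\beta$.

Apply $(*)$ to names for $\aleph_1$ infinite subsets of $\N$. We show that $\{j:Q_j(g(\beta,j))=1\}$ splits them all. Suppose $\Phi$ reads the characteristic function of one of them, $\dot Y$, as a function $x$ of $y\restr\beta$. There are arbitrarily large $j$ such that $x_j(y)=1$ for some $y$. For large $j$, all fibers of $\Phi$ at $\beta$ have index $\geq0$ at $j$. So by \eqref{nonconst} we can alter $y_\beta$ to give $Q_j(\Phi(y)(\beta,j))$ either value. An extension of $\Phi$ then forces $j\in\dot Y$ together with that value of $Q_j(g(\beta,j))$. Thus $\ger r=\aleph_2$.

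Finally, CH provides a tight maximal almost disjoint family $\mathcal A$; see \cite{hg,kur}. Tightness means that, given countably many sets none of which is almost covered by finitely many members of $\mathcal A$, some member of $\mathcal A$ meets each of them infinitely. Suppose $\Phi$ reads an infinite set $\dot Y$ as $x$, which we regard as a set-valued function on some $G^\delta$. For each nonempty basic open $O\subseteq G^\delta$, let $T_O=\bigcup_{y\in O}x(y)$.

If some $T_O$ is almost covered by finitely many members of $\mathcal A$, then an extension of $\Phi$ forces $\dot Y\subseteq T_O$. It thereby forces $\dot Y$ to meet one of those members infinitely. Otherwise, some $M\in\mathcal A$ meets every $T_O$ infinitely. Then $x(y)\cap M$ is infinite for almost all $y$, and hence for all $y$ in the range of some $\Theta$, by Lemma~\ref{comeager}. By $\mathbf\Pi^1_1$ absoluteness, $\Phi\Theta$ forces $\dot Y\cap M$ to be infinite. So $\mathcal A$ remains maximal.
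\end{proof}

\section{Bounded Dimension, Cancelling Signs}\label{bounded}

\begin{thm}\label{large:thm}
If $d_j=1$ for all $j$, then $\PP$ forces $\rrfi=\rri=\rrf=\aleph_2$.
\end{thm}

\begin{proof}
Here all the $C_j$ are the same plane $C$, with the same form $B$. For $z\in G$, let $\eps_j$ be $1$ or $-1$ according as the first coordinate of $z_j$ is $0$ or $1$. Define a conditionally convergent series $a^z$ by
\[
a^z_{2j}=\frac{\eps_j}{j+1},\qquad a^z_{2j+1}=-\frac{\eps_j}{j+1}.
\]
Given names for $\aleph_1$ tests, take $\beta$ as in $(*)$. By Theorem~\ref{lin:thm}, it suffices to show that none of these tests has an infinite limit on $a^{g_\beta}$.

Suppose one of them does. After changing its sign if necessary, we have a condition $\Phi$ that reads the test $\dot w$ as a function $x$ of $y\restr\beta$ and forces $\dot w_m\cdot a^{g_\beta}\geq1$ for all $m\geq m_0$. Fix $y\restr\beta$. Let $w$ be the corresponding value of $x$, which is a test, and let $f$ be the fiber of $\Phi$ at $\beta$. Then
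\[
w_m\cdot a^{f(z)}\geq1\quad\text{for all }z\in G\text{ and }m\geq m_0,
\]
because a failure would persist on an open set and so be forced by an extension of $\Phi$.

For $v\in C$, let $\bar v=(v,v,\dots)\in G$. For all large $j$, the affine map $v\mapsto f_j(\bar v)$ pulls $B$ back to $B$, so it is a permutation of $C$. Consequently, $\sum_{v\in C}a^{f(\bar v)}$ has only finitely many nonzero terms. Its product with $w_m$ is then $0$ for large $m$, although we have just seen that it is at least $4$.
\end{proof}

\section{Unbounded Dimension, Generic Independence}\label{unbounded}

Throughout this section, assume that $d_j\to\infty$. We shall show that the ground model tests suffice for all series in the extension.

\begin{rmk}
Suppose a series is read as a function $x$. If the sequences $x(y_u(\kappa))$ were independent modulo $\ell^1$, then Lemma~\ref{solve} would give a functional taking the value $1$ on all of them, and we could proceed to the next scheme. There are two difficulties. First, the points $y_u(\kappa)$ are tied together by affine equations, so they are far from mutually generic. Lemma~\ref{indep} shows that these equations create no linear relations among the series. Second, $x$ may really have such relations, for example if it is an old series multiplied by a new real. Lemma~\ref{core} deals with this by decomposing $x$ according to the coordinates at which its parts first appear.
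\end{rmk}

Let $V$ be a finite vector space over $\F$ with an alternating form $\gamma$, possibly degenerate. A \emph{configuration} of type $(V,\gamma)$ is a map $\kappa:V\to G$ whose components are affine and satisfy $\kappa_j^*B_j=\gamma$ for all large $j$. A \emph{cylinder of length $J$} is obtained by specifying the components below $J$ and requiring the equation for all $j\geq J$. The cylinders generate a Polish topology on the configurations. A configuration of type $(V\oplus\F,\gamma\oplus0)$ amounts to a pair $(\kappa,t)$, where $t\in G$ and, for large $j$, the vector $t_j$ is orthogonal to the range of the linear part of $\kappa_j$. Its values are the points $\kappa(v)$ and $\kappa(v)+t$.

We need two elementary facts.
\begin{itemize}
\item[(A)] Fix $p$. For all large $j$ and any $p$ vectors in $C_j$, there is a linear $\varphi:V\to C_j$ with $\varphi^*B_j=\gamma$ whose range is orthogonal to these vectors. Indeed, their orthogonal complement has a nondegenerate subspace of dimension at least $2d_j-2p$, and the quotient of $V$ by the radical of $\gamma$ embeds in it.
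\item[(B)] A map between countable products of finite sets that acts coordinatewise, and is onto in all but finitely many coordinates, is continuous and open. So it pulls comeager sets back to comeager sets.
\end{itemize}

\begin{la}\label{indep}
Let $O\subseteq G$ be open, and let $b_1,\dots,b_q:G\to\R^\N$ be Borel. Suppose that, for every finite-dimensional $E\subseteq\R^\N$, the sequences $b_1(z),\dots,b_q(z)$ are independent modulo $E+\ell^1$ for almost all $z\in O$. Then, for every such $E$ and every $(V,\gamma)$, the $q|V|$ sequences $b_i(\kappa(v))$ are independent modulo $E+\ell^1$ for almost all configurations $\kappa$ with range in $O$.
\end{la}

\begin{proof}
We use induction on $q$, for all types simultaneously. The case $q=0$ is trivial. We consider only configurations with range in $O$. Put $L=E+\ell^1$, and let $L_\kappa$ be the span of $L$ and all the $b_i(\kappa(v))$. Let $p=q|V|+1$, so that $\dim(L_\kappa/L)<p$.

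A \emph{relation} for $\kappa$ is a nonzero real array $c=(c_{v,i})$ with $\sum_{v,i}c_{v,i}b_i(\kappa(v))\in L$. Its \emph{pattern} is $\{(v,i):c_{v,i}\neq0\}$. Call a pattern \emph{frequent} if nonmeagerly many $\kappa$ have a relation with that pattern. We must show that no pattern is frequent. Suppose $P$ is frequent, and let $S\subseteq V$ be its projection.

\smallskip\noindent\emph{Step 1: one relation produces many.}
For $c\in\R^P$ and an affine function $\xi:V\to\F$, let $c^\xi$ be $c$ with the entries at which $\xi(v)=0$ replaced by $0$. The characteristic functions of the sets $\{v:\xi(v)=1\}$ span $\R^V$, since their span contains all the characters of $V$. So if no entry of $c$ is zero, the vectors $c^\xi$ span a space of dimension $|S|$. Rank is lower semicontinuous. Thus $c$ has a neighborhood $\mathcal H$ such that, for any choice of points $c(\xi)\in\mathcal H$, the vectors $c(\xi)^\xi$ span a space of dimension at least $|S|$.

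Countably many such neighborhoods cover all the arrays with pattern $P$. The set of $\kappa$ having a relation in $\mathcal H$ is analytic. So for some $\mathcal H$, it is comeager in some nonempty cylinder $\mathcal W$. Take the length $J$ of $\mathcal W$ so large that the first $J$ components already guarantee that the range lies in $O$.

Let $\mathcal W^+$ be the set of pairs $(\kappa,t)$ such that $\kappa\in\mathcal W$, $t_j=0$ for $j<J$, and $t_j$ is orthogonal to the range of the linear part of $\kappa_j$ for $j\geq J$. For each $\xi$, the map $v\mapsto\kappa(v)+\xi(v)t$ again belongs to $\mathcal W$, and (B) applies to the resulting function $\mathcal W^+\to\mathcal W$. So for almost all pairs, each of these perturbed configurations has a relation $c(\xi)\in\mathcal H$. Its terms with $\xi(v)=0$ lie in $L_\kappa$. Hence, for almost all $(\kappa,t)\in\mathcal W^+$, the space
\[
R(\kappa,t)=\Big\{c\in\R^P:\sum_{v,i}c_{v,i}b_i(\kappa(v)+t)\in L_\kappa\Big\}
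\]
contains all the $c(\xi)^\xi$ and has dimension at least $|S|$.

\smallskip\noindent\emph{Step 2: $(v,q)\in P$ for every $v\in S$.}
Otherwise, vanishing of the entries with $i=q$ imposes fewer than $|S|$ linear conditions. So $R(\kappa,t)$ almost always contains a nonzero array involving only $b_1,\dots,b_{q-1}$.

Consider configurations $(\kappa,t^1,\dots,t^p)$ of type $(V\oplus\F^p,\gamma\oplus0)$, in the cylinder of length $J$ on which each $(\kappa,t^l)$ belongs to $\mathcal W^+$. By (B), for almost all of them and for each $l$, some nontrivial combination of the $b_i(\kappa(v)+t^l)$ with $i<q$ lies in $L_\kappa$. These $p$ combinations are dependent modulo $L$, and they involve disjoint subsets of $V\oplus\F^p$. This gives a relation involving only $b_1,\dots,b_{q-1}$, contrary to the induction hypothesis.

Steps 1 and 2 apply to every frequent pattern of every type.

\smallskip\noindent\emph{Step 3: isolating one point.}
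Fix $v_0\in S$. For almost all $(\kappa,t)\in\mathcal W^+$, there is a nonzero $c\in R(\kappa,t)$ with $c_{v,q}=0$ for all $v\neq v_0$. It is part of a relation for the configuration $(\kappa,t)$ of type $(V\oplus\F,\gamma\oplus0)$. Almost every configuration has only relations with frequent patterns. So Step~2, applied to this larger type, shows that $c_{v,i}=0$ for all $v\neq v_0$ and all $i$. Thus, almost always, some nontrivial combination of the $q$ sequences $b_i(\kappa(v_0)+t)$ lies in $L_\kappa$.

Now consider all tuples $(\kappa,t^1,\dots,t^p)$ with each $(\kappa,t^l)\in\mathcal W^+$, this time requiring no orthogonality among the $t^l$. Put $z^l=\kappa(v_0)+t^l$. By (B) and the preceding paragraph, the $pq$ sequences $b_i(z^l)$ are dependent modulo $L$ for almost all tuples.

The map sending the tuple to $(z^1,\dots,z^p)$ is onto in all large coordinates $j$. Indeed, given vectors $z^1_j,\dots,z^p_j$, take $\varphi$ as in (A), and put $\kappa_j(v)=\varphi(v-v_0)$ and $t^l_j=z^l_j$. Moreover, $p$ applications of the hypothesis of the lemma and the Kuratowski--Ulam theorem show that the $b_i(z^l)$ are independent modulo $L$ for almost all $(z^1,\dots,z^p)\in O^p$. By (B), they are independent for almost all tuples. This is a contradiction.
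\end{proof}

\begin{la}\label{core}
Let $x:G^\delta\to\R^\N$ be Borel, with $x(y)\notin\ell^1$ for almost all $y$. There are a condition $\Theta$ and a test $w$ such that $w_l\cdot x(y)$ has a finite nonzero limit for every $y$ in the range of $\Theta$.
\end{la}

\begin{proof}
A \emph{presentation} of $x$ consists of a nonempty basic open set $O=\prod_\alpha O_\alpha$, Borel functions $b_1,\dots,b_q:G^\delta\to\R^\N$, and ordinals $\alpha_1,\dots,\alpha_q\leq\delta$ called their \emph{levels}. We require that $b_i(y)$ depend only on $y\restr\alpha_i$, and that
\[
x(y)\in\operatorname{span}\{b_1(y),\dots,b_q(y)\}+\ell^1\quad\text{for almost all }y\in O.
\]
The function $x$ itself, with level $\delta$, gives a presentation. Choose one for which the natural sum of the ordinals $\omega^{\alpha_i}$ is least. This sum decreases if we delete a function or replace it with finitely many functions of lower level.

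We have $q\geq1$. By minimality, the functions of level $0$, which are constant, are independent modulo $\ell^1$. Also by minimality,
\begin{equation}\label{needed}
x(y)\notin\operatorname{span}\{b_2(y),\dots,b_q(y)\}+\ell^1\quad\text{for almost all }y\in O,
\end{equation}
since a nonmeager Borel set of exceptions would be comeager in a smaller basic open set.

\smallskip\noindent\emph{Claim 1. Let $\beta<\alpha\leq\delta$. Almost every $y'\in O\restr\beta$ has the following property. For every finite-dimensional $E$ and almost all $z\in O\restr[\beta,\alpha)$, the sequences $b_i(y'^\frown z)$ with $\alpha_i=\alpha$ are independent modulo $E+\ell^1$.}

\smallskip
For each $p$, consider the tuples $(y',e_1,\dots,e_p)$ for which independence modulo $\operatorname{span}\{e_1,\dots,e_p\}+\ell^1$ fails for nonmeagerly many $z$. They form a Borel set \cite[16.1]{kechris}. If the claim fails, then for some $p$ this set has a nonmeager projection to the first coordinate. The Jankov--von Neumann theorem \cite[18.1]{kechris} gives a Baire measurable selector. Off a meager set, the selector agrees with Borel functions $e_1(y'),\dots,e_p(y')$, to which we assign level $\beta$.

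By the Kuratowski--Ulam theorem, the functions of level $\alpha$ are dependent modulo the $e$'s and $\ell^1$ on a nonmeager subset of $O$. So, almost everywhere on some smaller basic open set, one fixed function of level $\alpha$ lies in the span of the others, the $e$'s, and $\ell^1$. Replacing it with the $e$'s contradicts minimality. This proves Claim~1.

\smallskip\noindent\emph{Claim 2. Suppose all the boxes of a scheme lie in $O$. For almost all completions $\kappa$, the sequences $b_i(y_u(\kappa))$, taken once for each pair $(i,u\restr\alpha_i)$, are independent modulo $\ell^1$.}

\smallskip
The statement makes sense because $y_u(\kappa)\restr\alpha$ depends only on $\kappa$ and $u\restr\alpha$. For each nonzero level $\alpha$, choose $\beta<\alpha$ as follows. If $\alpha$ is a successor, let $\beta$ be its predecessor. If $\alpha$ is a limit, take $\beta$ above all smaller levels and so large that the function $m$ of the scheme vanishes on $[\beta,\alpha)$. Divide the sequences of level $\alpha$ into groups according to $u\restr\beta$. The sequences of level $0$ form one more group, and we know that they are independent.

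It suffices to show that, for almost all $\kappa$, each group of level $\alpha>0$ is independent modulo $\ell^1$ and the span $E$ of all the other groups of level $\leq\alpha$. For then no nontrivial relation could have a group of highest level.

Fix such a group, with $u\restr\beta=\bar u$. Call the maps $\kappa_j^{\nu,u\restr\nu}$ with $\beta\leq\nu<\alpha$ and $u\restr\beta=\bar u$ its \emph{private} parameters. Neither $E$ nor $y'=y_u(\kappa)\restr\beta$ depends on them. By (B), for almost every choice of the other parameters, $y'$ is as in Claim~1. Fix such a choice.

If $\alpha$ is a limit, the group involves only one $u\restr\alpha$, and its private parameters describe an arbitrary point $z$ in an open subset of $O\restr[\beta,\alpha)$. So Claim~1 gives independence for almost all values of the private parameters. If $\alpha=\beta+1$, the private parameters range over a cylinder of configurations of type $(V_{m(\beta)},B_{m(\beta)-1})$ with range in $O_\beta$. Claim~1 is then the hypothesis of Lemma~\ref{indep} for the functions $z\mapsto b_i(y'^\frown z)$ of level $\alpha$, and that lemma gives the same conclusion. The Kuratowski--Ulam theorem finishes the proof of Claim~2.

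\smallskip
Choose dense open sets $\mathcal O_l\subseteq O$ such that, on their intersection $X$, all the $b_i$ are continuous and
\[
x(y)=\sum_ir_i(y)b_i(y)+e(y)\quad\text{with }e(y)\in\ell^1\text{ and }r_1(y)\neq0.
\]
This is possible by \eqref{needed}. Start with a scheme that has one node, whose box lies in $O$.

At stage $l$, choose a completion $\kappa$ as in Claim~2 with all $y_u(\kappa)\in X$. Apply Lemma~\ref{solve} and approximate by rationals. We get a finitely supported $w_l:\N\to\mathbb Q\cap[-1,1]$, vanishing below $l$, such that
\[
|w_l\cdot b_1(y)-1|<2^{-l}\quad\text{and}\quad|w_l\cdot b_i(y)|<2^{-l}\text{ for }i>1
\]
at all the points $y=y_u(\kappa)$. Shrink the scheme along $\kappa$ until its boxes lie in $\mathcal O_l$ and these inequalities hold at all points of $X$ in the boxes. Then split at the coordinate given by bookkeeping.

The resulting condition $\Theta$ has range in $X$. For each $y$ in its range, $w_l\cdot x(y)\to r_1(y)\neq0$.
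\end{proof}

\begin{thm}\label{small:thm}
If $d_j\to\infty$, then $\PP$ forces $\rrfi=\rri=\rrf=\aleph_1$.
\end{thm}

\begin{pf}
Suppose $\Phi$ forces $\dot a$ to be conditionally convergent. Adding a member of $\ell^1$ does not affect the limit of a test, so we may assume that $\dot a$ has rational terms. By Lemma~\ref{read}, we may also assume that $\Phi$ reads $\dot a$ as a continuous function $x$, which we regard as defined on some $G^\delta$.

For each $M$, the closed set $\{y:\Vert x(y)\Vert_1\leq M\}$ has empty interior, since otherwise an extension of $\Phi$ would force $\Vert\dot a\Vert_1\leq M$. So Lemma~\ref{core} gives $\Theta$ and $w$ such that $w_l\cdot a$ has a finite nonzero limit for every $a$ in the compact set $x\Theta[Z]$. This is a $\mathbf\Pi^1_1$ statement, so it remains true in the extension. Since $\Phi\Theta$ forces $\dot a$ into that compact set, it forces $w_l\cdot\dot a$ to have a finite nonzero limit.

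Thus the $\aleph_1$ tests of the ground model witness $\linf\leq\aleph_1$. Now apply Theorems~\ref{lin:thm} and \ref{classical:thm}.
\end{pf}

Theorems~\ref{classical:thm}, \ref{large:thm}, and \ref{small:thm} together prove the Main Theorem. We record what is now known about comparisons.

\begin{cor}\label{summary:cor}
Let $\ger x$ be any of $\rrfi$, $\rri$, and $\rrf$.
\begin{enumerate}
\item The values of $\ger c$ and the classical characteristics do not determine $\ger x$.
\item The classical characteristics $\non N$, $\cof N$, $\ger r$, $\ger u$, and $\ger i$ are consistently larger than $\ger x$. All the others, except possibly $\ger a$, are provably $\leq\ger x$.
\item Every classical characteristic, except possibly $\ger i$, is consistently smaller than $\ger x$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) is the Main Theorem. The first sentence of (2) follows from Theorems~\ref{nonN:thm}, \ref{classical:thm}, and \ref{small:thm}. The characteristics in the second sentence are all $\leq\cof M$, and $\cof M\leq\ger x$ by \cite{rod}. For (3), the model of Theorem~\ref{large:thm} takes care of $\ger a$ and of everything $\leq\cof N$. The Miller model satisfies $\ger r=\ger u<\ger d$ (see \cite{hdbk}), and $\ger d\leq\ger x$ by \cite{six}.
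\end{proof}

\section{Questions}

Corollary~\ref{summary:cor} leaves two comparisons undecided.

\begin{que}
Is $\ger i<\rrfi$ consistent with ZFC? Is $\rrf<\ger a$?
\end{que}

Since $\ger r\leq\ger i$, Theorem~\ref{upper:thm} shows that a model of $\ger i<\rrfi$ must satisfy $\rri\leq\cof N$. The same inequality must hold in any counterexample to the next question, by Corollary~\ref{equal:cor}.

\begin{que}
Does ZFC prove $\rrfi=\rri$?
\end{que}

Our proof of Theorem~\ref{upper:thm} controls only the sign of $w_m\cdot a$ and a lower bound for its size, so it gives no upper bound for $\rrf$.

\begin{que}
Is some previously studied characteristic, consistently smaller than $\ger c$, provably $\geq\rrf$?
\end{que}

\end{document}
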